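\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem \ref{t:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title[Fibers of generic continuous functions]{A short proof of Balka's theorem on fibers of generic continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balka showed that the fibers of the generic continuous function $f$ from a compact metric space $K$ to $\R^n$ are governed by the $n$th inductive topological Hausdorff dimension: if $K$ has topological dimension at least $n$, then $\sup_y \dim_H f^{-1}(y)=\dim_{t^nH}K-n$. His proof passes through several equivalent definitions of this dimension and relies on classical dimension theory.

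We prove the full form of his theorem directly from the inductive definition, by two short inductions on the number of coordinates. No theorem on topological dimension is assumed. Hurewicz's theorem on finite fibers, an ingredient of the original proof, is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

We write $\dim_H$ for Hausdorff dimension, with $\dim_H\emptyset=-1$. For a compact metric space $K$, let $C_n(K)$ be the Banach space of continuous functions $K\to\R^n$ with the supremum norm. A property holds for the \emph{generic} $f\in C_n(K)$ if it holds on a co-meager set.

Kirchheim \cite{BK} found the dimension of the generic fibers on cubes.

\begin{theorem}[Kirchheim]
If $1\leq n\leq m$, then the generic $f\in C_n([0,1]^m)$ has a fiber of Hausdorff dimension $m-n$ over each interior point of its range.
\end{theorem}

On a general compact space the role of $m$ is played by a dimension modeled on the following classical one.

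\begin{definition}
The \emph{topological dimension} $\dim_t X\in\{-1,0,1,\dots,\infty\}$ of a metric space $X$ is determined by two rules: $\dim_t X=-1$ iff $X=\emptyset$, and for integers $k\geq 0$ we have $\dim_t X\leq k$ iff $X$ has a basis of sets $U$ with $\dim_t\partial U\leq k-1$.
\end{definition}

The next notion was introduced by Balka, Buczolich and Elekes \cite{BBE} for $n=1$, and by Darji and Elekes in general, see \cite{B}.

\begin{definition}
The \emph{$n$th inductive topological Hausdorff dimension} is given by $\dim_{t^0H}=\dim_H$, by $\dim_{t^nH}\emptyset=-1$, and for $n\geq 1$ and $X\neq\emptyset$ by
$$\dim_{t^nH}X=\inf\{d: X \textrm{ has a basis of sets } U \textrm{ with } \dim_{t^{n-1}H}\partial U\leq d-1\}.$$
The value $\infty$ is allowed.
\end{definition}

Our subject is the following theorem of Balka \cite[Theorem~6.12]{B}, whose case $n=1$ goes back to \cite{BBE}.

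\begin{mainthm}[Main Theorem, simplified version]
Suppose that $K$ is a compact metric space and $1\leq n\leq\dim_t K$. The generic $f\in C_n(K)$ has these two properties:
\begin{enumerate}[(i)]
\item no fiber of $f$ has Hausdorff dimension above $\dim_{t^nH}K-n$;
\item if $d<\dim_{t^nH}K$, then all fibers of $f$ over some non-empty open ball have Hausdorff dimension at least $d-n$.
\end{enumerate}
\end{mainthm}

The full version, which is the one we prove, also provides a single $G_\delta$ set of Hausdorff dimension $\dim_{t^nH}K-n$ that contains all but at most $n$ points of each fiber of the generic function.

The proof in \cite{B} first characterizes $\dim_{t^nH}$ by decompositions, by partitions and by covers \cite[Theorem~4.4]{B}. This takes a long analysis of open covers, together with the sum, separation and decomposition theorems for topological dimension. It then applies Hurewicz's theorem \cite[p.~124]{Ku}: if $\dim_t K<n$, then the generic $f\in C_n(K)$ is at most $n$-to-one. Later Balka \cite{B2} obtained analogues for the topological and packing dimensions of fibers, with a simplified argument in the topological case. That paper also uses Hurewicz's theorem, and it takes the link with $\dim_{t^nH}$ from \cite[Theorem~4.4]{B}.

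We need none of these results, nor the monotonicity or countable stability of $\dim_{t^nH}$. Our tools are the theorems of Baire and Tietze and the elementary properties of Hausdorff dimension. The point is that one step in the definition of $\dim_{t^nH}$ corresponds to one coordinate of $f$. Write $f=(g,h)$ with $h$ real-valued. For (i), the function $g$ takes care of the boundaries of a basis, and away from them $h$ can be made locally constant. For (ii), the zero sets of suitable functions $h$ contain the boundaries of a basis, and $g$ shows that these boundaries are small.

Several ingredients are borrowed. The $G_\delta$ hull of the boundaries of a countable basis appears in \cite{BBE,B}. The reduction of (ii) to the nowhere denseness of the `level narrow' functions, and the perturbation on a small set which makes a level set separate, come from \cite[Section~6]{B}. Testing multiplicity on disjoint compact sets and assigning distinct constants to small pieces are classical devices. For related work on finite-to-one maps, and on lowering multiplicity by adding coordinates, see \cite{T,BFM}. We do not treat the further results of \cite{B}, such as the equivalent definitions for separable spaces or the refinements in its Section~7.

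Section~\ref{s:pre} fixes the notation and records three standard facts. Sections~\ref{s:upper} and~\ref{s:lower} contain one induction each, and Section~\ref{s:main} puts them together.

\section{Preliminaries}\label{s:pre}

Throughout, $(K,\rho)$ is a non-empty compact metric space, $\N=\{0,1,\dots\}$ and $\N^+=\N\setminus\{0\}$. Closed balls are written as $B(x,r)$, and $\partial_X U$ is the boundary of $U$ relative to $X$. A function $f$ is \emph{at most $n$-to-one on $A$} if $\#(f^{-1}(y)\cap A)\leq n$ for all $y$. For $n=0$ this means $A=\emptyset$.

The spaces $C_n(K)$ are separable. We put $\R^0=\{0\}$, so $C_0(K)$ consists of the zero function. For $n\geq 1$ we identify $C_n(K)$, as a topological space, with $C_{n-1}(K)\times C_1(K)$. Points of $\R^n$ are also regarded as constant functions.

For $t>0$ let $\mathcal{H}^t_\infty(A)$ be the infimum of $\sum_i(\diam A_i)^t$ over all countable covers $\{A_i\}$ of $A$. Then $\dim_H A=\inf\{t>0:\mathcal{H}^t_\infty(A)=0\}$ for $A\neq\emptyset$. Hausdorff dimension is monotone and countably stable, that is, $\dim_H\bigcup_{i=1}^\infty A_i=\sup_i\dim_H A_i$.

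\begin{fact}\label{f:hull}
Let $A\subseteq K$ and $0\leq s<\infty$. Then $\dim_H A\leq s$ iff for each $k\in\N^+$ there is an open set $V_k\supseteq A$ with $\mathcal{H}^{s+1/k}_\infty(V_k)<1/k$. In this case $A$ lies in a $G_\delta$ set of Hausdorff dimension at most $s$.
\end{fact}

\begin{proof}
If $\mathcal{H}^t_\infty(A)<1$, then raising $t$ cannot increase this value. Moreover, the members of a cover can be enlarged to open sets with an arbitrarily small change in the sum. These two observations give the equivalence, and $\bigcap_k V_k$ is the required $G_\delta$ set.
\end{proof}

\begin{fact}\label{f:small}
For a metric space $X$ and $n\in\N$ we have
$$\dim_t X\leq n-1\iff\dim_{t^nH}X\leq n-1\iff\dim_{t^nH}X<n.$$
\end{fact}

\begin{proof}
For $n=0$ each condition says that $X=\emptyset$. If the conditions are equivalent for $n-1$, then each condition for $n$ says that $X$ has a basis whose boundaries satisfy the conditions for $n-1$.
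\end{proof}

We also need the simplest case of the Kuratowski--Ulam Theorem \cite[8.41]{Ke}.

\begin{fact}\label{f:KU}
Let $P,Q$ be non-empty open subsets of separable Banach spaces and let $Z$ be a dense $G_\delta$ subset of $P\times Q$. Then $\{p:(p,q)\in Z\}$ is dense in $P$ for a dense set of $q\in Q$.
\end{fact}

\begin{proof}
Write $Z=\bigcap_k O_k$ with $O_k$ open, and let $\{P_j\}$ be a countable basis of $P$ consisting of non-empty sets. The projections of the sets $O_k\cap(P_j\times Q)$ are open and dense in $Q$, so their intersection is dense by Baire's theorem. For $q$ in this intersection each set $\{p:(p,q)\in O_k\}$ is open and dense in $P$, and we apply Baire's theorem again.
\end{proof}

\section{From bases to fibers}\label{s:upper}

This section provides the upper bound. We run the induction for countable families of sets, which removes the need for a sum theorem.

\begin{lemma}\label{l:upper}
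Let $n\in\N$ and $-1<s<\infty$. Let $\mathcal{X}$ be a countable family of compact subsets of $K$ with $\dim_{t^nH}X<s+n$ for all $X\in\mathcal{X}$. Then there is a $G_\delta$ set $G\subseteq K$ with $\dim_H G\leq s$ such that the generic $f\in C_n(K)$ is at most $n$-to-one on $(\bigcup\mathcal{X})\setminus G$.
\end{lemma}

\begin{proof}
For $n=0$ we have $\dim_H\bigcup\mathcal{X}\leq s$. Take $G\supseteq\bigcup\mathcal{X}$ from Fact~\ref{f:hull} if $s\geq 0$, and $G=\emptyset$ if $s<0$.

Let $n\geq 1$ and assume the lemma for $n-1$. Every basis of a compact metric space contains a countable one, so each $X\in\mathcal{X}$ has a countable basis $\mathcal{U}_X$ with $\dim_{t^{n-1}H}\partial_X U<s+n-1$ for all $U\in\mathcal{U}_X$. Apply the inductive hypothesis to the family $\{\partial_X U: X\in\mathcal{X},\,U\in\mathcal{U}_X\}$, and call its union $Y$. We obtain a $G_\delta$ set $G$ with $\dim_H G\leq s$ for which
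$$\mathcal{G}=\{g\in C_{n-1}(K): g \textrm{ is at most $(n-1)$-to-one on } Y\setminus G\}$$
is dense. We show that the same $G$ works for $\mathcal{X}$.

For each $X\in\mathcal{X}$ and $k\in\N^+$ write the $\sigma$-compact set $X\setminus G$ as a countable union of compact sets of diameter less than $1/k$. Let $\mathcal{A}$ be the countable family of all these compact sets. Any $n+1$ distinct points of $(\bigcup\mathcal{X})\setminus G$ lie, one in each, in pairwise disjoint sets $A_0,\dots,A_n\in\mathcal{A}$. So it suffices to fix such sets and prove that
$$\mathcal{F}=\{f\in C_n(K): f(A_0)\cap\dots\cap f(A_n)=\emptyset\}$$
is open and dense. It is open, because $f\in\mathcal{F}$ iff $\sum_i|f(x_i)-f(x_0)|$ has a positive minimum on $A_0\times\dots\times A_n$. For density, let $g\in\mathcal{G}$, $h_0\in C_1(K)$ and $\varepsilon>0$. We will find $h\in B(h_0,\varepsilon)$ with $(g,h)\in\mathcal{F}$.

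For each $i$ choose $X_i\in\mathcal{X}$ with $A_i\subseteq X_i\setminus G$. Cover $A_i$ by a finite family $\mathcal{U}_i\subseteq\mathcal{U}_{X_i}$ of sets $U$ with $\diam h_0(U)<\varepsilon$, and put
$$L_i=A_i\cap\bigcup_{U\in\mathcal{U}_i}\partial_{X_i}U.$$
The $L_i$ are pairwise disjoint compact subsets of $Y\setminus G$. As $g\in\mathcal{G}$, any $n$ of the sets $g(L_0),\dots,g(L_n)$ have empty intersection. By compactness the same is true of their open $\eta$-neighborhoods $W_0,\dots,W_n\subseteq\R^{n-1}$ for some $\eta>0$, where $W_i=\emptyset$ if $L_i=\emptyset$. In other words,
\begin{equation}\label{eq:two}
\textrm{each point of $\R^{n-1}$ lies outside at least two of } W_0,\dots,W_n.
\end{equation}

The compact set $B_i=A_i\setminus g^{-1}(W_i)$ misses $L_i$, so $U\cap B_i$ is both open and closed in $B_i$ for every $U\in\mathcal{U}_i$. Taking successive differences, we split $B_i$ into finitely many disjoint compact pieces, on each of which $h_0$ oscillates by less than $\varepsilon$. For each piece there is a whole interval of constants that are within $\varepsilon$ of $h_0$ throughout the piece. Choose such a constant for every piece of $B_0,\dots,B_n$, using no value twice. Tietze's theorem, applied to the difference from $h_0$, gives $h\in B(h_0,\varepsilon)$ taking these values on the pieces. Thus $h(B_0),\dots,h(B_n)$ are pairwise disjoint.

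Suppose now that $x_i\in A_i$ for all $i$ and $g(x_0)=\dots=g(x_n)$. By \eqref{eq:two} there are $i\neq j$ with $x_i\in B_i$ and $x_j\in B_j$, so $h(x_i)\neq h(x_j)$. Hence $(g,h)\in\mathcal{F}$.
\end{proof}

\begin{remark}
The lemma contains the theorem of Hurewicz quoted in the Introduction. If $\dim_t K<n$, then Fact~\ref{f:small} lets us take $\mathcal{X}=\{K\}$ and $s=-1/2$, and then $G=\emptyset$.
\end{remark}

\section{From fibers to bases}\label{s:lower}

We turn to the lower bound, for which it is enough to study the fiber over the origin.

\begin{notation}
For $n\in\N$, $-1\leq s<\infty$ and a compact set $X\subseteq K$ let
$$\mathcal{Z}^s_n(X)=\{f\in C_n(K):\dim_H(X\cap f^{-1}(0))\leq s\}.$$
We call $\mathcal{W}\subseteq C_n(K)$ \emph{invariant} if $\mathcal{W}+\R^n=\mathcal{W}$.
\end{notation}

\begin{fact}\label{f:Gdelta}
The set $\mathcal{Z}^s_n(X)$ is $G_\delta$ in $C_n(K)$.
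\end{fact}

\begin{proof}
For open $V\subseteq K$ the set $\mathcal{O}_V=\{f: X\cap f^{-1}(0)\subseteq V\}$ is open, since it consists of the functions with no zero on the compact set $X\setminus V$. If $s<0$, then $\mathcal{Z}^s_n(X)=\mathcal{O}_\emptyset$. If $s\geq 0$, then Fact~\ref{f:hull} gives
\[\mathcal{Z}^s_n(X)=\bigcap_{k=1}^\infty\bigcup\left\{\mathcal{O}_V: V \textrm{ is open and } \mathcal{H}^{s+1/k}_\infty(V)<1/k\right\}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:lower}
Let $n\in\N$, $-1\leq s<\infty$, and let $X\subseteq K$ be compact. If $\mathcal{Z}^s_n(X)$ is dense in a non-empty open invariant set $\mathcal{W}\subseteq C_n(K)$, then $\dim_{t^nH}X\leq s+n$.
\end{lemma}

\begin{proof}
For $n=0$ the zero function belongs to $\mathcal{Z}^s_0(X)$, which means that $\dim_H X\leq s$.

Let $n\geq 1$ and $X\neq\emptyset$, and assume the lemma for $n-1$. Take a non-empty product of open sets inside $\mathcal{W}$ and add the constants to both factors. This gives non-empty open invariant sets $\mathcal{P}\subseteq C_{n-1}(K)$ and $\mathcal{Q}\subseteq C_1(K)$ with $\mathcal{P}\times\mathcal{Q}\subseteq\mathcal{W}$. By Facts~\ref{f:Gdelta} and~\ref{f:KU}, for a dense set of $h\in\mathcal{Q}$
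\begin{equation}\label{eq:section}
\mathcal{Z}^s_{n-1}(X\cap h^{-1}(0))=\{g:(g,h)\in\mathcal{Z}^s_n(X)\}\quad\textrm{is dense in }\mathcal{P}.
\end{equation}

Fix $x\in X$. By invariance there is $h_0\in\mathcal{Q}$ with $h_0(x)=0$. Choose $\varepsilon>0$ with $B(h_0,\varepsilon)\subseteq\mathcal{Q}$, and let $r>0$ be any radius so small that $|h_0|<\varepsilon$ on $B(x,r)$. The function
$$z\mapsto h_0(z)+\varepsilon\min\left\{1,\frac{2\rho(x,z)}{r}-1\right\}$$
belongs to $\mathcal{Q}$, is negative at $x$, and is positive on the compact set $S=\{z\in K:\rho(x,z)=r\}$. These are open conditions, so they also hold for some $h$ satisfying \eqref{eq:section}. Then
$$U=\{z\in X:\rho(x,z)<r \textrm{ and } h(z)<0\}$$
is open in $X$ and $x\in U\subseteq B(x,r)$. Since $h\leq 0$ on the closure of $U$, this closure misses $S$, and therefore $\partial_X U\subseteq X\cap h^{-1}(0)$. By \eqref{eq:section} the set $\mathcal{Z}^s_{n-1}(\partial_X U)$ is dense in $\mathcal{P}$, so $\dim_{t^{n-1}H}\partial_X U\leq s+n-1$ by the inductive hypothesis. As $x$ and $r$ vary, the sets $U$ form a basis of $X$. Hence $\dim_{t^nH}X\leq s+n$.
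\end{proof}

\section{The proof of the Main Theorem}\label{s:main}

The two lemmas now give Balka's theorem in its full form.

\begin{theorem}[Main Theorem]\label{t:main}
Suppose that $K$ is a compact metric space, $n\in\N^+$ and $\dim_t K\geq n$. There is a $G_\delta$ set $G\subseteq K$ with $\dim_H G=\dim_{t^nH}K-n$ for which the generic $f\in C_n(K)$ has these two properties:
\begin{enumerate}[(i)]
\item every $y\in\R^n$ satisfies $\#(f^{-1}(y)\setminus G)\leq n$, and so $\dim_H f^{-1}(y)\leq\dim_{t^nH}K-n$;
\item if $d<\dim_{t^nH}K$, then $\dim_H f^{-1}(y)\geq d-n$ for all $y$ in some non-empty open ball $U_{f,d}\subseteq\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\alpha=\dim_{t^nH}K-n$. By Fact~\ref{f:small} we have $0\leq\alpha\leq\infty$.

We begin with (ii). For $-1\leq s<\alpha$ let $\mathcal{N}_s$ be the set of those $f\in C_n(K)$ for which $\{y:\dim_H f^{-1}(y)\leq s\}$ is dense in $\R^n$. Equivalently, $f-y\in\mathcal{Z}^s_n(K)$ for a dense set of $y$. If $\mathcal{N}_s$ were dense in a non-empty open set $\mathcal{V}$, then $\mathcal{Z}^s_n(K)$ would be dense in the open invariant set $\mathcal{V}+\R^n$, and Lemma~\ref{l:lower} would give $\alpha\leq s$. So $\mathcal{N}_s$ is nowhere dense, and the generic $f$ lies in no $\mathcal{N}_s$ with rational $s\in[-1,\alpha)$. Given $d<\alpha+n$, choose such an $s$ with $s\geq d-n$. Then $f\notin\mathcal{N}_s$ provides a non-empty open ball on which $\dim_H f^{-1}(y)>s\geq d-n$.

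Next we construct $G$. If $\alpha=\infty$, let $G=K$. Otherwise, for each $k\in\N^+$ let $G_k$ be given by Lemma~\ref{l:upper} with $\mathcal{X}=\{K\}$ and $s=\alpha+1/k$. The set $\bigcap_m\bigcup_{k\geq m}G_k$ has Hausdorff dimension at most $\alpha$. After adding a point, Fact~\ref{f:hull} places it in a non-empty $G_\delta$ set $G$ with $\dim_H G\leq\alpha$. The generic $f$ is at most $n$-to-one on every $K\setminus G_k$. Any $n+1$ points outside $G$ lie outside $G_k$ for all large $k$, so $f$ is at most $n$-to-one on $K\setminus G$. In both cases $G\neq\emptyset$, hence for all $y\in\R^n$
\begin{equation}\label{eq:last}
\dim_H f^{-1}(y)\leq\dim_H G\leq\alpha,
\end{equation}
and (i) holds.

Finally, \eqref{eq:last} for one function $f$ that also satisfies (ii) shows that $\dim_H G=\alpha$.
\end{proof}

\end{document}
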